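\documentclass[12pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}[section]
\newtheorem{propx}[thmx]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Hb}{\mathbf{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Sym}{\mathrm{Sym}}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\MCG}{MCG}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\title[Maximal representations from a single bending]{Maximal representations in symplectic lattices from a single bending}
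\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Audibert: for $n\geq2$, every lattice of $\Sp(2n,\R)$, apart from those widely commensurable with $\Sp(2n,\Z)$ for $n$ odd, contains infinitely many mapping class group orbits of Zariski-dense maximal representations that are deformations of diagonal ones. One bending suffices. Zariski-density comes from a Vandermonde determinant, and the orbits are separated by a trace identity.
\end{abstract}

\maketitle

\section{Introduction}

A Zariski-dense subgroup of infinite index in a lattice is called \emph{thin}; see \cite{Sar} for a survey. This paper concerns thin subgroups of lattices of $\Sp(2n,\R)$, $n\geq2$, that are isomorphic to $\pi_1(S_g)$, where $S_g$ is a closed oriented surface of genus $g\geq2$. We give a short proof of the existence theorem of Audibert \cite{Aud}, whose most concrete case is the following.

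\begin{thmx}[Audibert]\label{thmZ}
There is a Zariski-dense surface subgroup in $\Sp(4k,\Z)$ for each $k\geq1$.
\end{thmx}

\noindent
Such a subgroup is thin, because surface groups do not have property (T). The case $k=1$ is due to Long-Thistlethwaite \cite{LT}.

Surface subgroups of uniform lattices have been obtained by dynamical methods by Kahn-Markovic \cite{KM}, Kahn-Labourie-Mozes \cite{KLM} and, recently, Luo-Yu \cite{LY}. Another approach is to start from an arithmetic subgroup of a smaller group and to \emph{bend} it, in the sense of Johnson-Millson \cite{JM}, without leaving the lattice. It was used by Ballas-Long \cite{BL} for hyperbolic manifold groups and by Audibert \cite{Aud1,Aud2} for Hitchin representations.

Here, as in \cite{Aud}, the representations are \emph{maximal}, hence discrete and faithful \cite{BIW}. View $\R^{2n}$ as an orthogonal sum of $n$ symplectic planes and let $\phi_n:\SL(2,\R)\to\Sp(2n,\R)$ be the diagonal action. A \emph{maximal diagonal representation} is a composition $\phi_n\circ j$ in which $j:\pi_1(S_g)\to\SL(2,\R)$ is discrete and faithful. It has Zariski-dense deformations in $\Sp(2n,\R)$ \cite[Theorem 4.7]{BILW}, see also \cite{KOT}. The problem is to find some that lie in a given lattice.

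Two subgroups of $\Sp(2n,\R)$ are \emph{widely commensurable} if one is commensurable with a conjugate of the other. Call a lattice \emph{exceptional} if $n$ is odd and it is widely commensurable with $\Sp(2n,\Z)$. The first step is the following statement of \cite{Aud}.

\begin{propx}\label{propdiag}
Every non-exceptional lattice of $\Sp(2n,\R)$ has a conjugate that contains the image of a maximal diagonal representation.
\end{propx}

Audibert also proves the converse, and determines which lattices contain a given arithmetic Fuchsian group embedded by $\phi_n$. These complements are not needed for his main theorem, which we now state.

\begin{thmx}[Audibert]\label{thmmain}
Let $n\geq2$ and let $\Lambda<\Sp(2n,\R)$ be a non-exceptional lattice. For some $g\geq2$, there are Zariski-dense maximal representations $\pi_1(S_g)\to\Lambda$ lying in infinitely many distinct $\MCG(S_g)$-orbits, each of which is a continuous deformation of a maximal diagonal representation.
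\end{thmx}

The mapping class group $\MCG(S_g)$ acts by precomposition, so representations whose conjugacy classes lie in one orbit have conjugate images. We will produce representations with pairwise non-conjugate images. Theorem \ref{thmZ} is the case $\Lambda=\Sp(4k,\Z)$.

The overall plan is Audibert's: find a diagonal representation in $\Lambda$, bend it by an element of $\Lambda$, and choose this element trivial modulo a prime in order to reach new orbits. Lemma \ref{lemcentralizer} is also essentially his. What changes is the way each step is carried out.
\begin{enumerate}
\item In \cite{Aud}, Proposition \ref{propdiag} comes from a computation in Galois cohomology and the Brauer group. We write down the two embeddings that are needed.
\item In \cite{Aud}, the representation is first deformed by Dehn twists until its Zariski closure is $\SL(2,\R)^n$, and is then bent along a specially chosen curve. Density is deduced from the theory of tight homomorphisms \cite{BIWt} and their classification by Hamlet-Pozzetti \cite{HP}. We bend the diagonal representation itself, once, along any non-separating simple closed curve. The result is Zariski-dense as soon as the bending matrix $B\in\SL(n,\R)$ is such that the matrices $B^k(B^k)^\top$ span the symmetric matrices.
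\item In \cite{Aud}, orbits are separated by Weisfeiler's Strong Approximation Theorem \cite{Wei}, together with a lemma showing that surjectivity modulo a prime survives conjugation. We use one polynomial in traces, for which invariance under conjugation is automatic.
\end{enumerate}
Apart from textbook facts, we quote only the results of Section \ref{secbackground}, on which \cite{Aud} relies as well.

\medskip
\noindent
\textbf{Organisation of the paper.}
Section \ref{secbackground} fixes notation and states the quoted results. Proposition \ref{propdiag} is proved in Section \ref{secdiagonal} and Theorem \ref{thmmain} in Section \ref{secdeformations}.

\section{Background}\label{secbackground}

\subsection{Maximal representations}\label{subsecmaximal}

Let $K=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Each of the $n$ planes in $\R^{2n}$ carries the form $x^\top Ky$. Unless stated otherwise, we list the first basis vectors of the planes and then the second ones, so that
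\[
\phi_n\begin{pmatrix}a&b\\c&d\end{pmatrix}=\begin{pmatrix}aI_n&bI_n\\cI_n&dI_n\end{pmatrix}
\]
and the symplectic form has matrix $\phi_n(K)$.

The Toledo invariant is a locally constant function on the space $\Hom(\pi_1(S_g),\Sp(2n,\R))$, of absolute value at most $n(g-1)$. A representation is \emph{maximal} if this bound is attained. Maximal diagonal representations are maximal, and hence so are their continuous deformations. Maximal representations are discrete and faithful. See \cite{BILW,BIW} for these facts.

\subsection{Quaternion algebras and lattices}

A quaternion algebra $A$ over a field $F$ is a central simple $F$-algebra of dimension $4$. We write $x\mapsto\overline{x}$ for its conjugation, $\Nrd(x)=\overline{x}x$ for its reduced norm, and $\SL_1(A)$ for the $F$-group of elements of norm $1$. In $\M_2(\R)$ we have $\overline{x}=K^{-1}x^\top K$ and $\Nrd=\det$.

The next statement combines Margulis' Arithmeticity Theorem \cite[Chapter IX]{Mar} with the classical list of forms of $\Sp_{2n}$ \cite[\S2.3]{PR}. See also \cite[Chapters 5 and 18]{Mor}.

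\begin{theorem}\label{thmarith}
Let $n\geq2$ and let $\Lambda<\Sp(2n,\R)$ be a lattice. There are a totally real number field $F\subset\R$ with ring of integers $\mathcal{O}_F$, an $F$-group $\G$ that is compact at all the other real places of $F$, and an isomorphism $\G\simeq\Sp_{2n}$ over $\R$ under which $\G(\mathcal{O}_F)$ is commensurable with $\Lambda$. Moreover $\G$ is the isometry group of one of the following:
\begin{enumerate}
\item[(i)] a non-degenerate Hermitian form on $A^n$, where $A$ is a quaternion division algebra over $F$ with $A\otimes_F\R\simeq\M_2(\R)$;
\item[(ii)] a symplectic form on $\Q^{2n}$, in which case $F=\Q$.
\end{enumerate}
\end{theorem}

Two isomorphisms $\G\simeq\Sp_{2n}$ over $\R$ differ by an inner automorphism of $\Sp(2n,\R)$, possibly composed with conjugation by $\Diag(I_n,-I_n)$. This matrix normalizes both $\Imm(\phi_n)$ and $\Sp(2n,\Z)$, so the choice of isomorphism does not affect the conjugacy class of either subgroup. In particular, in case (ii) the lattice is widely commensurable with $\Sp(2n,\Z)$.

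\begin{theorem}[Borel--Harish-Chandra \cite{BHC}, Mostow-Tamagawa \cite{MT}]\label{thmBHC}
In the setting of Theorem \ref{thmarith}, the group $\Lambda$ is finitely generated. If $\Hb<\G$ is a connected semisimple $F$-subgroup, then $\Lambda\cap\Hb(\R)$ is a lattice of $\Hb(\R)$. This lattice is uniform if $\Hb(F)$ has no non-trivial unipotent element.
\end{theorem}

We also use Borel's Density Theorem, according to which lattices of $\SL(n,\R)$ are Zariski-dense, and Selberg's Lemma, according to which finitely generated subgroups of $\SL(2,\R)$ are virtually torsion-free \cite[Chapter 4]{Mor}.

\section{The diagonal embedding}\label{secdiagonal}

\subsection{Two embeddings of norm one groups}

Let $\G$ be as in Theorem \ref{thmarith}. We say that an $F$-subgroup $\Hb<\G$ is \emph{diagonal} if some isomorphism $\G\simeq\Sp_{2n}$ over $\R$ maps $\Hb(\R)$ onto $\Imm(\phi_n)$.

\begin{lemma}\label{lemhermitian}
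In case \textup{(i)}, $\G$ has a diagonal subgroup isomorphic to $\SL_1(A)$.
\end{lemma}

\begin{proof}
In an orthogonal basis $(e_i)$ of the right $A$-module $A^n$, the form reads $\sum_i\overline{x_i}\,c_i\,y_i$ with $c_i\in F^\times$. Replacing $e_i$ by $e_ia$ multiplies $c_i$ by $\Nrd(a)$. Since $A$ is dense in $\M_2(\R)$, it has elements of negative norm, so we may assume that all $c_i$ are positive. The $c_i$ being central, the scalar matrices $aI_n$ with $\Nrd(a)=1$ preserve the form. They make up an $F$-subgroup $\Hb\simeq\SL_1(A)$.

Over $\R$, pass to the basis $(e_i/\sqrt{c_i})$, which leaves the matrices $aI_n$ unchanged. Then $\G(\R)$ consists of the block matrices $M=(M_{il})\in\M_n(\M_2(\R))$ whose conjugate transpose $(\overline{M_{li}})$ is $M^{-1}$. Since $\overline{x}=K^{-1}x^\top K$, this condition is
\[
M^\top\Diag(K,\dots,K)\,M=\Diag(K,\dots,K).
\]
Thus $\G(\R)$ is the symplectic group of a sum of $n$ planes, on which $\Hb(\R)=\SL(2,\R)$ acts diagonally.
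\end{proof}

The second embedding is the classical one behind abelian surfaces with quaternionic multiplication; see for instance \cite{Has}.

\begin{lemma}\label{lemsplit}
In case \textup{(ii)} with $n$ even, $\G$ has a diagonal subgroup isomorphic to $\SL_1(A)$, for some quaternion division algebra $A$ over $\Q$.
\end{lemma}

\begin{proof}
Let $E=\Diag(\sqrt3,-\sqrt3)$ and let $A\subset\M_2(\R)$ be the $\Q$-span of $I_2,K,E,KE$. It is a quaternion algebra with $A\otimes_\Q\R=\M_2(\R)$. Its norm form $x_0^2+x_1^2-3(x_2^2+x_3^2)$ has no non-trivial rational zero, by descent modulo $3$, so $A$ is a division algebra.

Consider the form $\omega(x,y)=\tr(x^\top Ky)$ on $\M_2(\R)$. Splitting matrices into their two columns identifies $(\M_2(\R),\omega)$ with a sum of two symplectic planes, on which left multiplication by $\SL(2,\R)$ is the diagonal action. The algebra $A$ contains $K$, is stable under transposition and has rational traces, so $\omega$ is rational on $A$. Hence $(A,\omega)^{\oplus n/2}$ is a symplectic space of dimension $2n$ over $\Q$. All such spaces are isomorphic, so its isometry group is $\G$. Left multiplication by $\SL_1(A)$ gives the required subgroup.
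\end{proof}

\subsection{Proof of Proposition \ref{propdiag}}

\begin{proof}
If $\Lambda$ is not exceptional, one of the two lemmas applies and gives a diagonal subgroup $\Hb\simeq\SL_1(A)$. After conjugating $\Lambda$, we have $\Hb(\R)=\Imm(\phi_n)$. A division algebra has no non-trivial unipotent element, so $\phi_n^{-1}(\Lambda)$ is a uniform lattice of $\SL(2,\R)$ by Theorem \ref{thmBHC}. A torsion-free subgroup of finite index in it acts freely and cocompactly on the hyperbolic plane, preserving orientation. It is therefore the image of a discrete and faithful representation $j$ of some $\pi_1(S_g)$, $g\geq2$, and $\phi_n\circ j$ takes values in $\Lambda$.
\end{proof}

\section{Deformations by a single bending}\label{secdeformations}

Let $\Sym_n$ be the space of real symmetric $n$-by-$n$ matrices. For $B\in\GL(n,\R)$ and $X\in\Sym_n$, define elements of $\Sp(2n,\R)$ by
\[
m(B)=\begin{pmatrix}B&0\\0&B^{-\top}\end{pmatrix},\qquad
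u(X)=\begin{pmatrix}I_n&X\\0&I_n\end{pmatrix}.
\]
They satisfy $u(X+Y)=u(X)u(Y)$ and $m(B)u(X)m(B)^{-1}=u(BXB^\top)$.

\subsection{The centralizer of a hyperbolic element}

\begin{lemma}[compare {\cite[\S4.1]{Aud}}]\label{lemcentralizer}
Let $\Lambda<\Sp(2n,\R)$ be a lattice containing $\phi_n(\Diag(\lambda,\lambda^{-1}))=m(\lambda I_n)$, where $|\lambda|>1$. Then $\{B\in\SL(n,\R)\mid m(B)\in\Lambda\}$ is a lattice of $\SL(n,\R)$.
\end{lemma}

\begin{proof}
Let $\G$ be given by Theorem \ref{thmarith}. Some power $m(\lambda^kI_n)$, $k\geq1$, lies in $\G(F)$. Its centralizer is therefore defined over $F$, and so is the derived group of this centralizer. Since $\lambda^k\neq\lambda^{-k}$, these groups are $m(\GL_n)$ and $m(\SL_n)$ respectively. Apply Theorem \ref{thmBHC} to the latter.
\end{proof}

\subsection{Zariski-density}

Let $d=\dim\Sym_n$. We denote by $\Omega$ the set of $B\in\SL(n,\R)$ for which the matrices $B^k(B^k)^\top$, $0\leq k<d$, form a basis of $\Sym_n$.

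\begin{lemma}\label{lemopen}
The set $\Omega$ is Zariski-open in $\SL(n,\R)$ and non-empty.
\end{lemma}

\begin{proof}
It is defined by the non-vanishing of a determinant, so it is open. Choose $D=\Diag(\mu_1,\dots,\mu_n)\in\SL(n,\R)$ such that the $d$ products $\mu_i\mu_l$, $i\leq l$, are distinct; for instance, rescale $n$ distinct primes by a common factor. Choose a positive definite matrix $Q=(q_{il})$ with no zero entry, write $Q=PP^\top$, and put $B=P^{-1}DP$. Then
\[
P\,B^k(B^k)^\top P^\top=D^kQD^k=\big(q_{il}\,(\mu_i\mu_l)^k\big)_{i,l}.
\]
For $0\leq k<d$, these matrices are linearly independent by Vandermonde's determinant. Hence $B\in\Omega$.
\end{proof}

\begin{lemma}\label{lemgeneration}
Let $B\in\Omega$. The only closed subgroup $H$ of $\Sp(2n,\R)$ containing $\Imm(\phi_n)$ and $m(B)$ is $\Sp(2n,\R)$.
\end{lemma}

\begin{proof}
For all $t\in\R$ we have $u(tI_n)\in\Imm(\phi_n)$. Conjugating by $m(B)^k$ gives $u(tB^k(B^k)^\top)\in H$. Since $B\in\Omega$, it follows that $H$ contains $u(X)$ for all $X\in\Sym_n$. Conjugating by $\phi_n(K)$, it contains their transposes too. So for all $X,Y\in\Sym_n$, the Lie algebra of $H$ contains
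\[
\begin{pmatrix}0&X\\0&0\end{pmatrix},\quad
\begin{pmatrix}0&0\\Y&0\end{pmatrix}\quad\text{and their bracket}\quad
\begin{pmatrix}XY&0\\0&-YX\end{pmatrix}.
\]
The products $XY$ span $\M_n(\R)$, so these matrices span $\mathfrak{sp}(2n,\R)$. We conclude because $\Sp(2n,\R)$ is connected.
\end{proof}

\subsection{Mapping class group orbits}

The next lemma replaces strong approximation. The reduction to a finite field is the one Malcev used to prove residual finiteness \cite{Mal}.

\begin{lemma}\label{lemtrace}
Let $n\geq2$, let $\Lambda<\Sp(2n,\R)$ be finitely generated, and let $\Gamma_1,\dots,\Gamma_r$ be Zariski-dense subgroups of $\Sp(2n,\R)$ contained in $\Lambda$. There is a normal subgroup $N$ of finite index in $\Lambda$ such that no $\Gamma_i$ is conjugate to a subgroup of $(\Lambda\cap\Imm(\phi_n))N$.
\end{lemma}

\begin{proof}
The function
\[
f(M)=n\tr(M^2)-\tr(M)^2+2n^2
\]
is invariant under conjugation, and is a polynomial with integer coefficients in the entries of $M$. It vanishes on $\Imm(\phi_n)$, because $\tr(x^2)=\tr(x)^2-2$ for $x\in\SL(2,\R)$. It does not vanish on all of $\Sp(2n,\R)$: the element acting by $-1$ on one plane and trivially on the others gives $16(n-1)$. Hence there are $M_i\in\Gamma_i$ with $f(M_i)\neq0$.

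Let $R\subset\R$ be the ring generated by the entries of the elements of $\Lambda$ and by the numbers $1/f(M_i)$, and let $\mathcal{P}$ be a maximal ideal of $R$. Since $R$ is a finitely generated ring, the field $R/\mathcal{P}$ is finite. So the kernel $N$ of $\Lambda\to\GL(2n,R/\mathcal{P})$ has finite index. On $(\Lambda\cap\Imm(\phi_n))N$ the function $f$ takes values in $\mathcal{P}$, whereas $f(M_i)$ is a unit of $R$. Thus no conjugate of $M_i$ lies in this group.
\end{proof}

\subsection{Proof of Theorem \ref{thmmain}}

\begin{proof}
Since $\Sp(2n,\R)$ is connected, conjugating a representation is a continuous deformation, so we are free to conjugate $\Lambda$. By Proposition \ref{propdiag}, we may assume that $\Lambda$ contains the image of a maximal diagonal representation $\rho=\phi_n\circ j$ of
\[
\pi_1(S_g)=\langle\alpha_1,\beta_1,\dots,\alpha_g,\beta_g\mid[\alpha_1,\beta_1]\cdots[\alpha_g,\beta_g]\rangle,
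\]
where $[\alpha,\beta]=\alpha\beta\alpha^{-1}\beta^{-1}$. The element $j(\alpha_1)$ is hyperbolic. After a further conjugation by an element of $\Imm(\phi_n)$, we have $\rho(\alpha_1)=m(\lambda I_n)$ with $|\lambda|>1$.

For $B\in\SL(n,\R)$, define the bending of $\rho$ by
\[
\rho_B(\beta_1)=\rho(\beta_1)\,m(B),\qquad \rho_B=\rho\ \text{ on the other generators}.
\]
As $m(B)$ commutes with $\rho(\alpha_1)$, the commutator $[\rho(\alpha_1),\rho(\beta_1)]$ is unchanged, so $\rho_B$ is a representation. A path from $I_n$ to $B$ in $\SL(n,\R)$ deforms $\rho$ continuously into $\rho_B$. In particular $\rho_B$ is maximal.

We claim that $\rho_B$ is Zariski-dense when $B\in\Omega$. Let $H$ be the Zariski closure of its image. The elements $j(\alpha_2)$ and $j(\beta_2)$ generate a non-abelian free group. This group is Zariski-dense in $\SL(2,\R)$, whose proper algebraic subgroups are virtually solvable. Hence $H$ contains $\Imm(\phi_n)$, and therefore also $\rho(\beta_1)^{-1}\rho_B(\beta_1)=m(B)$. Lemma \ref{lemgeneration} proves the claim.

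We now choose the bending matrices by induction. Suppose we have found $B_1,\dots,B_r\in\Omega$ with $m(B_i)\in\Lambda$, where $r\geq0$. Apply Lemma \ref{lemtrace} to the images $\Gamma_i$ of the $\rho_{B_i}$, and let $N$ be the resulting subgroup. By Lemma \ref{lemcentralizer}, the group
\[
\{B\in\SL(n,\R)\mid m(B)\in N\}
\]
has finite index in a lattice of $\SL(n,\R)$, so it is Zariski-dense by Borel's Density Theorem. By Lemma \ref{lemopen}, it contains an element $B_{r+1}$ of $\Omega$. Then $\rho_{B_{r+1}}$ takes values in $\Lambda$ and agrees with $\rho$ modulo $N$. Its image thus lies in $(\Lambda\cap\Imm(\phi_n))N$, and is conjugate to none of $\Gamma_1,\dots,\Gamma_r$.

The representations $\rho_{B_1},\rho_{B_2},\dots$ of $\pi_1(S_g)$ in $\Lambda$ are Zariski-dense, maximal, and continuous deformations of $\rho$. Their images are pairwise non-conjugate, so they lie in distinct $\MCG(S_g)$-orbits.
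\end{proof}

\end{document}
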